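\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{alg}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}

\title[Signal Matching with Logarithmically Many Sensors]{Logarithmically Many Sensors Match All Signals with Unknown Emission Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

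\begin{abstract}
Suppose that $k$ indistinguishable signals are emitted in $\RR^n$, $n\ge2$, each from an unknown place at its own unknown time, and that every sensor reports an unlabeled list of reception times. We prove that almost every arrangement of $O(\log k)$ sensors determines \emph{every} set of $k$ emission events, however unluckily the events are placed and timed. No arrangement of fewer than $(1-o(1))\log k/\log\log k$ sensors does this. The events can be computed with polynomially many operations, they depend Lipschitz continuously on the data, and, unless they all have the same source position, the sensors do not even need synchronized clocks. For keeping the number of ghost events below half the number of true events, the order $\log k$ is both necessary and sufficient.

These results follow from a general theorem: above points with algebraically independent coordinates, $N$ hypersurfaces of bounded degree have only $O(N\log N)$ crossings, counted in disjoint pairs above each point.
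\end{abstract}

\maketitle

\section*{Introduction}

An array of microphones or seismometers locates an event from the times at which its signal arrives. When there are many events and their signals look alike, each sensor only provides a list of times, and one has to decide which entries in the different lists belong together. Since the array is installed before the events take place, its designer faces the following question. How many sensors guarantee that the lists determine the events, whatever the events turn out to be?

For one event in $\RR^n$, Boutin and Kemper \cite{BK24} showed that almost every array of $2n+2$ sensors gives this guarantee. For several events, they proposed in \cite{BK22} to accept a selection of reception times if it satisfies a certain determinantal relation. They proved that this test makes no mistakes for almost all arrays, provided that the events are simultaneous and are fixed before the array is chosen. This covers the echoes in a given room, which are treated with known emission time in \cite{DPWLV,BK20}. They also observed that once the emission times are arbitrary, no placement of the sensors excludes false matches. Numerical methods for the matching problem are available, see for example \cite{FE}, but they do not address such worst cases.

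Worst-case guarantees have been studied mostly when the emission times are known. Shi, Liu, Zhang and Cui \cite{SLZC} showed that $2k+1$ sensors then suffice for $k$ targets in the plane. That problem is linear in disguise, since $\norm{\ve a-\ve x}^2-\norm{\ve a}^2$ is a linear form in $(\ve x,\norm{\ve x}^2)$. For linear measurements, Matou\v sek, P\v r\'\i v\v etiv\'y and \v Skovro\v n \cite{MPS} proved that $O(\log k\log\log k)$ generic projections determine every set of $k$ points in the plane. Lester and S\o rensen \cite{LS}, building on work of Hair and Sahai, recently obtained this order in all dimensions. With unknown emission times the measurement functions $\ve a\mapsto t+\norm{\ve a-\ve x}$ are branches of two-valued algebraic functions and span a space of infinite dimension, so these results do not apply. A dimension count in the style of \cite{DG} gives a number of sensors proportional to $k$. We know of no better bound in the literature.

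In this paper we show that almost every array of $O(\log k)$ sensors determines every set of at most $k$ events (Theorem~\ref{tMain}). Here and below the constants depend only on $n$. False matches do occur, but with $m$ sensors they produce only $O(k\log k/m)$ ghost events, and Algorithm~\ref{aPeel} removes all of them by comparing the matches with each other. A logarithmic number of sensors also resolves an unending stream of events, if $k$ bounds the number of emissions during the time a signal needs to cross the region (Corollary~\ref{cStream}). The reconstruction is Lipschitz stable on bounded sets (Theorem~\ref{tStable}), and uniqueness survives if every sensor has an unknown clock offset (Theorem~\ref{tClocks}).

These bounds are close to best possible. For controlling the ghosts, the order $\log k$ is optimal. For uniqueness alone our lower bound has order $\log k/\log\log k$, so a factor $\log\log k$ remains open. Our constants are large, and the results describe growth in $k$ rather than recommending an array size.

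The main work goes into Theorem~\ref{tCross}, which concerns arbitrary algebraic measurements. From \cite{MPS} we take the ideas of recording coincidences as one matching per sensor, and of dividing the sensors into a few classes that are then specialized to common positions. In the linear case one next evaluates a determinant. Here there is no such determinant, and under specialization the events may collide, escape to infinity or exchange branches. We therefore let the sensors approach their limits at infinitely different speeds. The measurement functions then form a tree which is refined once for each sensor, and an entropy count on this tree bounds the coincidences.

There are four sections. The first fixes the notation and constructs unlucky events for every array. The second proves the theorem on crossings. The third derives uniqueness and the matching algorithm, and the last treats inexact times and unsynchronized clocks.

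\section{Emission events and ghosts}\label{sSetup}

Throughout, $n\ge2$, and $\log$ is the logarithm to base $2$. Sensors are placed at pairwise distinct points $\ve a_1,\dots,\ve a_m\in\RR^n$, and signals travel with speed $1$. An \emph{event} is a pair $e=(t,\ve x)\in\RR\times\RR^n$ of an emission time and a source position. Its signal reaches the point $\ve a$ at time
\[
 f_e(\ve a):=t+\norm{\ve a-\ve x}.
\]
For a set $X$ of events let $\T_i(X)$ be the multiset of the times $f_e(\ve a_i)$, $e\in X$. We call $(\T_1(X),\dots,\T_m(X))$ the \emph{record} of $X$. A \emph{ghost} of $X$ is an event $e\notin X$ with $f_e(\ve a_i)\in\T_i(X)$ for all $i$. A test which looks at one selection of reception times at a time, such as the one in \cite{BK22}, cannot tell a ghost from a true event.

We will repeatedly use the following fact:
\begin{equation}\label{eIndep}
 \text{the functions $1$ and $\norm{\,\cdot-\ve x}$, for $\ve x\in\RR^n$, are linearly independent.}
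\end{equation}
Indeed, exactly one of them fails to be differentiable at a given point. A nontrivial linear combination is continuous, and analytic on the connected complement of a finite set, so its zero set has measure zero.

We begin with what cannot be achieved. The following constructions are relatives of the cube construction in discrete tomography (see \cite{MPS}).

\begin{prop}\label{pLower}
For every array of $m$ sensors we have:
\begin{enumerate}[label=(\alph*)]
\item There are two disjoint sets of $(m+1)!/2$ events with the same record.
\item For every $s\ge1$ there is a set $X$ of $\binom{m+s-1}{s}$ events which has at least $\frac{s}{m+s-1}|X|$ ghosts.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Choose $\ve x_0,\dots,\ve x_m\in\RR^n$. For a permutation $\sigma$ of $\{0,\dots,m\}$ put
\[
 e_\sigma:=\Bigl(\sum_{j=1}^m\norm{\ve a_j-\ve x_{\sigma(j)}},\ \ve x_{\sigma(0)}\Bigr).
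\]
By \eqref{eIndep} and Fubini's theorem, the emission times are pairwise distinct for almost all choices of the points. The time $f_{e_\sigma}(\ve a_i)$ does not change if the values $\sigma(0)$ and $\sigma(i)$ are exchanged. So the even and the odd permutations give the same record.

(b) By \eqref{eIndep} there are points $\ve p\ne\ve q$ for which the numbers $\delta_j:=\norm{\ve a_j-\ve q}-\norm{\ve a_j-\ve p}$ are linearly independent over $\QQ$. With $b_1,\dots,b_m$ ranging over the nonnegative integers, put
\[
 X:=\Bigl\{\Bigl(\sum_jb_j\delta_j,\ve p\Bigr)\Bigm|\sum_jb_j=s\Bigr\},\qquad
 Y:=\Bigl\{\Bigl(\sum_jb_j\delta_j,\ve q\Bigr)\Bigm|\sum_jb_j=s-1\Bigr\}.
\]
Raising $b_i$ by one and replacing $\ve q$ by $\ve p$ turns an event of $Y$ into an event of $X$ with the same reception time at $\ve a_i$. So $Y$ consists of ghosts of $X$, and $|Y|=\binom{m+s-2}{s-1}=\frac{s}{m+s-1}|X|$.
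\end{proof}

With $s=1$ we see that $m$ events can already have a ghost. So excluding ghosts altogether takes more than $k$ sensors for $k$ events. This also explains why a record has to count simultaneous arrivals with their multiplicity: adding a ghost to $X$ does not change the underlying sets of times.

Our positive results are stated for \emph{generic} arrays, meaning that the $nm$ coordinates of the $\ve a_i$ are algebraically independent over $\QQ$. Nothing of this kind is assumed about the events, which may depend on the array in any way.

\begin{rem}\label{rAlmost}
Generic arrays have full measure. Moreover, for fixed $k$ and $m$, the conclusions of Theorems~\ref{tMain}, \ref{tStable} and~\ref{tClocks} are first-order statements about real numbers. By the Tarski--Seidenberg theorem, the arrays for which they fail form a semialgebraic set. This set contains no generic array, so it has no interior and lies in a proper subvariety of $(\RR^n)^m$. Thus these theorems hold for \emph{almost all} arrays in the sense of \cite{BK22}.
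\end{rem}

\section{Crossings above generic points}\label{sCross}

Consider polynomials $Q(\ve a,\tau)$ with complex coefficients in $n+1$ variables, of positive degree in the last variable $\tau$. Two of them \emph{cross above} $\ve a_i$ if they are coprime and have a common zero of the form $(\ve a_i,\tau)$. The example to keep in mind is the light cone $(\tau-t)^2-\norm{\ve a-\ve x}^2$ of an event. A \emph{matching} on a set is a collection of pairwise disjoint two-element subsets.

\begin{theorem}\label{tCross}
For all $n$ and $d$ there is a constant $C_0$ with the following property. Let $\ve a_1,\dots,\ve a_m$ be generic, and let $Q_1,\dots,Q_N\in\CC[\ve a,\tau]$ have total degree at most $d$ and positive degree in $\tau$. For each $i$ let $M_i$ be a matching on $\{1,\dots,N\}$ such that $Q_l$ and $Q_{l'}$ cross above $\ve a_i$ whenever $\{l,l'\}\in M_i$. Then
\[
 \sum_{i=1}^m|M_i|\le C_0\,N\log N .
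\]
\end{theorem}

The bound does not depend on $m$, and its order is optimal. Indeed, Proposition~\ref{pLower}(b) with $s=m$ gives $N<4^m$ light cones with $|M_i|\ge N/3$ for every $i$.

The proof needs three lemmas, of which the first is combinatorial. A \emph{tree} on a finite set $\Omega$ is a family of nonempty subsets, called \emph{nodes}, which contains $\Omega$ and all singletons, and in which any two members are nested or disjoint. A node $V$ with $|V|\ge2$ is partitioned by its \emph{children}, the maximal nodes properly contained in it. In a \emph{grouped tree}, every such $V$ is also partitioned into \emph{groups}, each of which is a union of children. Two distinct elements of $\Omega$ are \emph{linked} if they lie in the same group of the smallest node containing both. For grouped trees on $\Omega$ we write $T\le T'$ if every node of $T$ is a node of $T'$ and every pair linked in $T$ is linked in $T'$.

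\begin{lemma}\label{lTree}
Let $T_0\le T_1\le\dots\le T_m$ be grouped trees on a set $\Omega$ with $N$ elements. For $j=1,\dots,m$ let $M_j$ be a matching whose pairs are linked in $T_j$ but not in $T_{j-1}$. Then $\sum_j|M_j|\le14\,N\log N$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to moves.} A \emph{move} changes a grouped tree as follows. Choose a node $V$, a union $W$ of groups of $V$, and a partition of $W$ into \emph{blocks}, each of which is a union of children of $V$ and differs from $V$. Make every block a node. A block $B$ that was not a node before receives as its groups the nonempty sets $A\cap B$, where $A$ is an old group of $V$. Finally, replace the groups of $V$ inside $W$ by the single group $W$. A move preserves all links. The newly linked pairs are the pairs in $W$ that lie in different old groups and in different blocks.

If $T\le T'$, then $T'$ is reached from $T$ by moves. To see this, go through the nodes $V$ of $T'$ with $|V|\ge2$ in order of decreasing size. Inductively, the current tree is $\le T'$ and has $V$ as a node. Each $T'$-child of $V$ is a union of current children. Two elements in a current group of $V$ either lie in the same $T'$-child, or they lie in different $T'$-children and are linked. In both cases they lie in the same $T'$-group. So for each $T'$-group $W$ of $V$ we can perform the move whose blocks are the $T'$-children in $W$. These moves create only nodes and links of $T'$. Afterwards $V$ has the same children and groups as in $T'$, and later moves do not change them.

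We obtain a sequence of moves from $T_0$ through $T_1,T_2,\dots$ to $T_m$. Each pair of $M_j$ becomes linked in exactly one move between $T_{j-1}$ and $T_j$. The pairs assigned to one move in this way form a matching.

\emph{Step 2: one move.} For a node $U\ne\Omega$ let $G(U)$ be the group of its parent which contains $U$, and put
\[
 \Phi:=\sum_{U\ne\Omega}|U|\log\frac{|G(U)|}{|U|}.
\]
The logarithms belonging to the nodes that contain a fixed element add up to at most $\log N$. Hence $0\le\Phi\le N\log N$. A move changes $\Phi$ by
\[
 \Delta\Phi=\sum_{A,B}|A\cap B|\log\frac{|A\cap B|\,|W|}{|A|\,|B|}=\sum_B|B|\,D_B .
\]
Here $A$ runs through the old groups in $W$ and $B$ through the blocks, and $D_B\ge0$ is the relative entropy of the distribution $(|A\cap B|/|B|)_A$ with respect to $(|A|/|W|)_A$.

For a block $B$ let $B^*$ be a largest old child of $V$ in $B$, and put
\[
 \cost(B):=\min\bigl\{|B\setminus B^*|,\ |V\setminus B|\bigr\}.
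\]
We claim that a matching of $p$ newly linked pairs satisfies
\begin{equation}\label{eMove}
 p\le6\,\Delta\Phi+4\sum_B\cost(B).
\end{equation}
No new pair lies within a block, so $p\le|V\setminus B|$ for every $B$. We may therefore assume that $\cost(B)=|B\setminus B^*|$ for all $B$. Let $A_0$ be a largest old group in $W$. No new pair lies within $A_0$, so $p\le\sum_B|B\setminus A_0|$. If $B^*\subseteq A_0$ or $|B^*|<\frac34|B|$, then $|B\setminus A_0|\le4\cost(B)$. Otherwise $B^*$ lies in a group $A\ne A_0$, and we have $|A|/|W|\le\frac12$ and $|A\cap B|/|B|\ge\frac34$. Pinsker's inequality then gives $D_B\ge\frac{2}{\ln2}\cdot\frac1{16}>\frac16$, so $|B\setminus A_0|\le6|B|D_B$. This proves \eqref{eMove}.

\emph{Step 3: the total cost.} Identify $\Omega$ with $\{1,\dots,N\}$ in such a way that all nodes of $T_m$ are intervals. Fix an integer $s\ge1$, and let $S\subseteq\Omega$ consist of the multiples of $\lceil s/2\rceil$. Then $S$ meets every union of two intervals that has at least $s$ elements.

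Suppose that a block $B$ in some move has cost at least $s$. Then $S$ meets $V\setminus B$. It also meets $B$, say in the old child $U$, and it meets $B\setminus U$, because $|B\setminus U|\ge|B\setminus B^*|\ge s$. Every node existing before the move contains $V$, is disjoint from $V$, or lies in a child of $V$. So none of them has the same intersection with $S$ as $B$. Blocks of the same move are disjoint. Consequently the sets $B\cap S$, taken over all blocks of cost at least $s$ in all moves, are pairwise distinct. They have at least two elements and are pairwise nested or disjoint, so there are at most $|S|\le2N/s$ of them.

No cost exceeds $N/2$, so the sum of all costs is at most $\sum_{s\le N/2}2N/s\le2N\log N$. Summing \eqref{eMove} over all moves gives the bound $(6+8)N\log N$.
\end{proof}

Our trees will come from Hahn series. Order $\Gamma:=\RR^m$ lexicographically, with the first coordinate most significant, and let $\omega_1,\dots,\omega_m$ be the standard basis. For an integral domain $A$, the ring $A((\Gamma))$ consists of the formal sums $g=\sum_{\gamma\in\Gamma}g[\gamma]\eps^\gamma$ with $g[\gamma]\in A$ whose support is well ordered. For $g\ne0$ let $v(g)$ be the least element of the support, and let $\lc(g):=g[v(g)]$. We set $v(0):=\infty$. Then $v$ is a valuation and $\lc$ is multiplicative. We use two classical facts.
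\begin{itemize}
\item The sum of two well-ordered subsets of $\Gamma$ is well ordered, and each of its elements has only finitely many representations as such a sum \cite{Neumann}.
\item Since $\Gamma$ is divisible, $A((\Gamma))$ is an algebraically closed field if $A$ is one \cite{MacLane}.
\end{itemize}
For $0\le j\le m$ and $g\neq0$ let $v_j(g)\in\RR^j$ consist of the first $j$ coordinates of $v(g)$, and let $v_j(0):=\infty$. Each $v_j$ is a valuation, and $v_0$ is the trivial one. Put
\[
 K:=\CC((\Gamma)),\qquad R:=\CC[[u_1,\dots,u_n]],\qquad H:=R((\Gamma)).
\]
Then $K[\ve u]\subseteq H$. Every $g\in H$ can be rearranged as $\sum_\mu g_\mu\ve u^\mu$ with $g_\mu\in K$, and $v_j(g)=\min_\mu v_j(g_\mu)$.

Choose weights $w_1,\dots,w_n\in[1,1+d^{-2})$ which are linearly independent over $\QQ$. Number the monomials $\ve u^\mu$ as $0,1,2,\dots$ in the order of increasing weight $w\cdot\mu$. The first
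\[
 P:=\binom{n+d^2}{n}
\]
monomials are exactly those of degree at most $d^2$. For $0\ne g\in H$ let $o_j(g)$ be the number of the first monomial $\ve u^\mu$ with $v_j(g_\mu)=v_j(g)$, and let $o_j(0):=\infty$. Then
\[
 o_0(g)\le o_1(g)\le\dots\le o_m(g),
\]
and $o_m(g)$ is the number of the first monomial occurring in $\lc(g)$. Finally put
\[
 \alpha_j:=(\eps^{w_1\omega_j},\dots,\eps^{w_n\omega_j})\in K^n,\qquad
 g(\alpha_j):=\sum_\mu g_\mu\eps^{(w\cdot\mu)\omega_j}\qquad(j=1,\dots,m).
\]
The supports of all $g_\mu$ lie in the support of $g$. So by the first fact above, $g\mapsto g(\alpha_j)$ is a well-defined ring homomorphism $H\to K$. It extends the evaluation of polynomials.

\begin{lemma}\label{lJump}
\begin{enumerate}[label=(\alph*)]
\item If $0\ne g\in H$ and $g(\alpha_j)=0$, then $o_j(g)>o_{j-1}(g)$.
\item Let $(g_x)_{x\in\Omega}$ be a nonempty finite family in $H$, and let $M_1,\dots,M_m$ be matchings on $\Omega$. Assume that $g_x(\alpha_j)=g_y(\alpha_j)$ and $o_m(g_x-g_y)<P$ whenever $\{x,y\}\in M_j$. Then $\sum_j|M_j|\le14P\,|\Omega|\log|\Omega|$.
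\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $o_j(g)$ and $o_{j-1}(g)$ are the number of the same monomial $\ve u^\mu$. If $\ve u^\nu$ is an earlier monomial, then $v_{j-1}(g_\nu)>v_{j-1}(g_\mu)$, and multiplication by powers of $\eps^{\omega_j}$ does not affect $v_{j-1}$. If $\ve u^\nu$ is a later monomial, then $v_j(g_\nu)\ge v_j(g_\mu)$ and $w\cdot\nu>w\cdot\mu$. So in the sum defining $g(\alpha_j)$, the term with index $\mu$ has strictly smaller valuation than all others. Hence $g(\alpha_j)\ne0$.

(b) Fix $r\in\{1,\dots,P-1\}$. We define grouped trees $T_0,\dots,T_m$ on $\Omega$. The nodes of $T_j$ are the singletons and the balls
\[
 \{y\in\Omega\mid v_j(g_y-g_x)\ge\gamma\}\qquad(x\in\Omega,\ \gamma\in\RR^j\cup\{\infty\}).
\]
For a node $V$ with $|V|\ge2$ let $\gamma_V$ be the minimum of $v_j(g_x-g_y)$ over $x,y\in V$. If $\gamma_V=\infty$, let $V$ be a single group. Otherwise the children of $V$ are the classes of the equivalence relation $v_j(g_x-g_y)>\gamma_V$. As groups we then take the classes of the coarser equivalence relation
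\[
 v_j\bigl((g_x-g_y)_\mu\bigr)>\gamma_V\quad\text{for each of the first $r$ monomials }\ve u^\mu .
\]
The smallest node $V$ containing two distinct elements $x,y$ has $\gamma_V=v_j(g_x-g_y)$. So $x$ and $y$ are linked in $T_j$ if and only if $o_j(g_x-g_y)\ge r$. Since $\Omega$ is finite, a ball for $v_{j-1}$ with finite radius $\gamma$ is the ball for $v_j$ with radius $(\gamma,-c)$ for large $c$, and the balls of radius $\infty$ do not depend on $j$. Hence $T_0\le\dots\le T_m$.

By (a), the pairs $\{x,y\}\in M_j$ with $o_j(g_x-g_y)=r$ are linked in $T_j$ but not in $T_{j-1}$. By Lemma~\ref{lTree} their number, summed over $j$, is at most $14|\Omega|\log|\Omega|$. By (a) and the hypothesis, every pair is counted for some $r$.
\end{proof}

To apply this, we need the branches of our hypersurfaces to lie in $H$. The next lemma is a form of the known principle that a disc in residue characteristic zero has no nontrivial unramified covers. We prove it directly. For $Q\in K[\ve u][\tau]$ of positive degree in $\tau$, write
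\[
 D_Q(z):=\Res_\tau\bigl(Q(\tau+z),Q(\tau)\bigr)=\sum_rD_{Q,r}\,z^r,\qquad D_{Q,r}\in K[\ve u].
\]

\begin{lemma}\label{lSplit}
Let $Q\in K[\ve u][\tau]$ have degree $h\ge1$ in $\tau$ and highest coefficient $q\in K[\ve u]$. Assume that for every nonzero $D_{Q,r}$ the polynomial $\lc(D_{Q,r})\in\CC[\ve u]$ does not vanish at $\ve u=\ve 0$. Then $\lc(q)$ is a unit of $R$, and $Q=q\prod_{s=1}^h(\tau-g_s)$ with $g_s\in H$.
\end{lemma}

\begin{proof}
Let $F$ be an algebraic closure of the fraction field of $R$, and let $\tilde R$ be the integral closure of $R$ in $F$. Since $R$ is integrally closed, an element of $R$ which is a unit of $\tilde R$ is a unit of $R$. We can factor $Q=q\prod_s(\tau-g_s)$ with $g_s\in F((\Gamma))$, and then
\[
 D_Q=\pm q^{2h}\prod_{s,s'}(z-g_s+g_{s'}).
\]
The hypothesis says that the $\lc(D_{Q,r})$ are units of $R$. The top coefficient shows that $\lc(q)$ is a unit. If $\delta=g_s-g_{s'}$ is nonzero, then the terms of least valuation in $\sum_rD_{Q,r}\delta^r=0$ cancel. So $\lc(\delta)$ is a root of a nonzero polynomial all of whose nonzero coefficients are units of $R$. Hence
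\begin{equation}\label{eUnit}
 \lc(g_s-g_{s'})\ \text{is a unit of $\tilde R$ whenever }g_s\ne g_{s'}.
\end{equation}

Suppose that some root, say $g_1$, does not lie in $H$. Let $\gamma$ be least with $g_1[\gamma]\notin R$, and put
\[
 p:=\sum_{\gamma'<\gamma}g_1[\gamma']\eps^{\gamma'}\in H,\qquad I:=\{s\mid v(g_1-g_s)\ge\gamma\}.
\]
Then $Q(p+\eps^\gamma z)$ is a Hahn series with coefficients in $R[z]$. Computing its leading coefficient factor by factor gives
\[
 \lc(q)\prod_{s\notin I}\lc(g_1-g_s)\cdot\prod_{s\in I}\bigl(z-g_s[\gamma]\bigr)\in R[z].
\]
The factor in front lies in $R$ and is a unit by \eqref{eUnit}. So $\prod_{s\in I}(z-g_s[\gamma])\in R[z]$. Again by \eqref{eUnit}, distinct roots of this polynomial differ by units of $\tilde R$. The minimal polynomial of $g_1[\gamma]$ over the fraction field of $R$ therefore lies in $R[z]$, and its discriminant is a unit. Its reduction at $\ve u=\ve 0$ has a simple complex root, which lifts to a root in $R$ by Hensel's lemma. Being irreducible, the minimal polynomial is linear. This contradicts $g_1[\gamma]\notin R$.
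\end{proof}

We need two more elementary facts. First, the resultant with respect to $\tau$ of two polynomials of total degree at most $d$ has total degree at most $d^2$. Second, say that a list of points is in \emph{general position} if no nonzero complex polynomial of degree at most $d^2$ vanishes at $P$ of them. This means that certain $P\times P$ determinants do not vanish, each of which is a nonzero polynomial over $\QQ$ in the coordinates. So generic points are in general position, and $\QQ^n$ contains arbitrarily long lists in general position.

\begin{proof}[Proof of Theorem~\ref{tCross}]
We may assume $N\ge2$. Put $E:=\sum_i|M_i|$, $\beta:=(d^2+1)P$ and $L:=64\beta$. Choose $\ve b_1,\dots,\ve b_L\in\QQ^n$ in general position.

\emph{Step 1: dividing the sensors into classes.} Let $\delta(l)$ be the number of indices $i$ for which $l$ lies in a pair of $M_i$. For a map $c\colon\{1,\dots,m\}\to\{1,\dots,L\}$ let $\delta_\lambda(l)$ count those among them with $c(i)=\lambda$. If $c$ is uniformly random, then $\sum_\lambda\delta_\lambda(l)^2$ has expectation at most $\delta(l)+\delta(l)^2/L$. So the expectation of $(\beta\sum_\lambda\delta_\lambda(l)^2)^{1/2}$ is at most
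\[
 \sqrt{\beta\delta(l)}+\delta(l)/8\le\delta(l)/4+2\beta .
\]
Since $\sum_l\delta(l)=2E$, we can fix $c$ with
\begin{equation}\label{eSpread}
 \sum_{l=1}^N\Bigl(\beta\sum_{\lambda}\delta_\lambda(l)^2\Bigr)^{1/2}\le E/2+2\beta N .
\end{equation}

\emph{Step 2: moving the sensors.} Put $\ve a_j':=\ve b_{c(j)}+\alpha_j\in K^n$. Distinct monomials in the coordinates of the $\alpha_j$ have distinct valuations, so the coordinates of the $\ve a_j'$ are algebraically independent over $\CC$. Since the array is generic, $\ve a_j\mapsto\ve a_j'$ defines an embedding of $\QQ(\ve a_1,\dots,\ve a_m)$ into $K$. It extends to the field obtained by adjoining the coefficients of the $Q_l$: send a transcendence basis of this extension to algebraically independent complex numbers, and then use that $K$ is algebraically closed.

We apply this embedding and keep the names $Q_l$. For $\{l,l'\}\in M_j$, the resultant $\Res_\tau(Q_l,Q_{l'})$ was a nonzero polynomial vanishing at $\ve a_j$. It is now a nonzero polynomial over $K$, of degree at most $d^2$, vanishing at $\ve a_j'$.

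\emph{Step 3: discarding ramified branches.} Write $Q_l^\lambda:=Q_l(\ve b_\lambda+\ve u,\tau)$. Call $\lambda$ \emph{bad for} $l$ if $Q_l^\lambda$ violates the hypothesis of Lemma~\ref{lSplit}. Translation by $\ve b_\lambda$ commutes with taking resultants and with $\lc$. So $\lambda$ is bad for $l$ exactly if one of the polynomials $\lc(D_{Q_l,r})$ vanishes at $\ve b_\lambda$. There are at most $d^2+1$ such polynomials, each of degree at most $d^2$. Hence at most $\beta$ values of $\lambda$ are bad for $l$.

Discard a pair $\{l,l'\}\in M_j$ if $c(j)$ is bad for $l$ or for $l'$. By the Cauchy--Schwarz inequality, the number of discarded pairs is at most the left side of \eqref{eSpread}. So at least $E/2-2\beta N$ pairs remain.

\emph{Step 4: counting within a class.} Fix $\lambda$. For each $l$ for which $\lambda$ is not bad, Lemma~\ref{lSplit} gives $Q_l^\lambda=q_l\prod_{s=1}^{h_l}(\tau-g_{l,s})$ with $g_{l,s}\in H$. Let $\Omega$ be the set of these indices $(l,s)$, so that $|\Omega|\le dN$. For a remaining pair $\{l,l'\}\in M_j$ with $c(j)=\lambda$ we have
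\[
 \Res_\tau(Q_l^\lambda,Q_{l'}^\lambda)=q_l^{h_{l'}}q_{l'}^{h_l}\prod_{s,s'}(g_{l,s}-g_{l',s'}).
\]
The left side vanishes at $\alpha_j$. The factors $q_l$ and $q_{l'}$ do not, by Lemma~\ref{lJump}(a), since $o_m(q_l)=o_m(q_{l'})=0$. So $g_{l,s}(\alpha_j)=g_{l',s'}(\alpha_j)$ for some $s,s'$. Moreover, $\lc$ of the left side is a nonzero polynomial of degree at most $d^2$, and it is divisible in $R$ by $\lc(g_{l,s}-g_{l',s'})$. So the latter contains a monomial of degree at most $d^2$, which means $o_m(g_{l,s}-g_{l',s'})<P$.

Choosing one such pair $\{(l,s),(l',s')\}$ for every remaining pair gives matchings on $\Omega$ as in Lemma~\ref{lJump}(b), where we take the empty matching if $c(j)\ne\lambda$. Summing over $\lambda$, we obtain
\[
 E/2-2\beta N\le14\,LP\,dN\log(dN).
\]
Since $\beta$, $L$ and $P$ depend only on $n$ and $d$, the theorem follows.
\end{proof}

We will use the theorem for functions. Call $f\colon\RR^n\to\RR$ \emph{$d$-algebraic} if, outside a set of at most $d$ exceptional points, it is real analytic and satisfies $Q(\ve a,f(\ve a))=0$ for a nonzero polynomial $Q$ of degree at most $d$. Two such functions count as \emph{distinct} if they differ at infinitely many points. For continuous functions this is the usual meaning.

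\begin{cor}\label{cValues}
For all $n\ge2$ and $d$ there is a constant $C$ such that the following holds for every generic array and every set $\mathcal F$ of $N\ge1$ distinct $d$-algebraic functions.
\begin{enumerate}[label=(\alph*)]
\item $\sum_{i=1}^m\bigl(N-|\{f(\ve a_i)\mid f\in\mathcal F\}|\bigr)\le CN\log N$.
\item Call $f\in\mathcal F$ \emph{isolated at} $\ve a_i$ if no other member of $\mathcal F$ has the same value there. There are at most $2CN\log N$ pairs $(f,i)$ such that $f$ is not isolated at $\ve a_i$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume $N\ge2$. The complement of a finite set in $\RR^n$ is connected, so each $f\in\mathcal F$ satisfies an equation $Q_f$ of degree at most $d$ which is irreducible over $\CC$. It has positive degree in $\tau$. Call $i$ \emph{special for} $f$ if $\ve a_i$ is an exceptional point of $f$ or a zero of the nonzero polynomial $\Res_\tau(Q_f,\partial_\tau Q_f)$. At most $d+P$ indices are special for $f$.

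Suppose that $f\ne g$ in $\mathcal F$ have the same value at $\ve a_i$, and that $i$ is special for neither. If $Q_f$ and $Q_g$ were proportional, the implicit function theorem would give $f=g$ near $\ve a_i$, and hence outside a finite set. So $Q_f$ and $Q_g$ cross above $\ve a_i$.

Among $s$ functions with a common value at $\ve a_i$ we can form at least $(s-1)/2$ disjoint pairs. Do this for all values and all $i$, and discard the pairs for which $i$ is special for a member. Theorem~\ref{tCross} shows that the sum in (a) is at most $2C_0N\log N+2(d+P)N$. This proves (a). Part (b) follows since $s\le2(s-1)$ for $s\ge2$.
\end{proof}

\section{Uniqueness and matching}\label{sMatch}

From now on, $C\ge1$ is a constant as in Corollary~\ref{cValues} for $d=8$, chosen so that $C\ge n$. It depends only on $n$. The functions $f_e$ are $2$-algebraic, and they are distinct for distinct events by \eqref{eIndep}. So we can apply the corollary to sets of events. For finite multisets $\T$ and $\T'$ let $|\T\triangle\T'|$ be the sum of the absolute differences of their multiplicities.

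\begin{theorem}\label{tMain}
Consider a generic array of $m>2C\log(2k)$ sensors. Then for all sets $X$ and $Y$ of at most $k$ events we have:
\begin{enumerate}[label=(\alph*)]
\item $\displaystyle\sum_{i=1}^m|\T_i(X)\triangle\T_i(Y)|\ge\bigl(m-2C\log(2k)\bigr)\,|X\triangle Y|$. In particular, $X$ is determined by its record.
\item $X$ has at most $\dfrac{2C\log(2k)}{m}\,|X|$ ghosts.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $Z:=X\triangle Y$, so $|Z|\le2k$. By Corollary~\ref{cValues}(b) there are at least $(m-2C\log(2k))|Z|$ pairs $(e,i)$ such that $e$ is isolated at $\ve a_i$ within $Z$. For each of them, the time $f_e(\ve a_i)$ has different multiplicities in $\T_i(X)$ and $\T_i(Y)$. For fixed $i$ these times are distinct.

(b) We may assume $X\ne\emptyset$. Let $Z$ consist of $X$ and $g$ of its ghosts, where $g\le|X|$. At each sensor, $Z$ has at most $|X|$ distinct reception times. So Corollary~\ref{cValues}(a) gives
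\[
 mg\le C|Z|\log|Z|\le2C|X|\log(2k).
\]
By the hypothesis on $m$ this excludes $g=|X|$. So $X$ has fewer than $|X|$ ghosts, and the inequality applies to all of them together.
\end{proof}

The theorem also covers faulty data. If a total of $s$ signals are missed or spurious, then by (a) any two explanations with at most $k$ events and at most $s$ faults differ in at most $2s/(m-2C\log(2k))$ events. Part (b) does not use multiplicities, so it applies to sensors that cannot count simultaneous arrivals.

\begin{cor}\label{cOrder}
Let $m_1(k)$ be the least size of an array for which every set of at most $k$ events is determined by its record. Let $m_2(k)$ be the least size of an array for which every such set $X$ has at most $|X|/2$ ghosts. Then
\[
 (1-o(1))\frac{\log k}{\log\log k}\le m_1(k)\le2C\log(2k)+1
\]
and
\[
 \tfrac12\log k\le m_2(k)\le4C\log(2k)+1 .
\]
\end{cor}

\begin{proof}
The upper bounds come from Theorem~\ref{tMain}. Proposition~\ref{pLower}(a) gives $(m_1(k)+1)!>2k$. Proposition~\ref{pLower}(b) with $s=m$ gives a set $X$ of fewer than $4^m$ events with more than $|X|/2$ ghosts.
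\end{proof}

We now turn uniqueness into a procedure. For $n+1$ sensors not on a common hyperplane and given times $t_1,\dots,t_{n+1}$, there are at most two events $e$ with $f_e(\ve a_i)=t_i$ for all $i$. They are found by linear algebra and one quadratic equation; see \cite[Section~1]{BK22} or \cite[Section~1]{BK24}. The first step below uses this to list the true events together with the ghosts. The second step separates them, in the way a peeling decoder treats a sparse code \cite{LMSS}.

\begin{alg}[Recover the events from their record]\label{aPeel}
The input consists of the sensor positions and a record $(\T_1,\dots,\T_m)$.
\begin{enumerate}[label=(\arabic*)]
\item For every $(t_1,\dots,t_{n+1})\in\T_1\times\dots\times\T_{n+1}$ compute the events with these reception times. Let $Z$ be the set of the events $e$ found in this way which satisfy $f_e(\ve a_i)\in\T_i$ for all $i$.
\item While $Z\ne\emptyset$, choose $e\in Z$ and $i$ such that $e$ is isolated at $\ve a_i$ within $Z$, and remove $e$ from $Z$. If $f_e(\ve a_i)\in\T_i$, then output $e$ and delete one copy of $f_e(\ve a_j)$ from $\T_j$ for every $j$.
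\end{enumerate}
\end{alg}

\begin{prop}\label{pAlg}
For an array as in Theorem~\ref{tMain} and the record of any set $X$ of at most $k$ events, Algorithm~\ref{aPeel} outputs exactly $X$. It uses $O(mk^{n+2})$ arithmetic operations, square roots and comparisons of real numbers.
\end{prop}

\begin{proof}
After step (1), $Z$ consists of $X$ and its ghosts, so $|Z|\le2k$. By Corollary~\ref{cValues}(b), every nonempty subset of $Z$ has a member which is isolated at some sensor. So step (2) never gets stuck. By induction, the current lists are always the record of $X\cap Z$: if $e$ is isolated at $\ve a_i$, then $f_e(\ve a_i)$ occurs in $\T_i(X\cap Z)$ if and only if $e\in X$. Exhaustive search takes $O(mk^{n+2})$ operations in step (1) and $O(mk^3)$ in step (2).
\end{proof}

An array in permanent operation will see unboundedly many events. The next result shows that only their rate matters.

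\begin{cor}\label{cStream}
Fix $D>0$ and a region in $\RR^n$ of diameter at most $D$. A \emph{stream} is a possibly infinite set of events with source positions in this region, of which at most $k$ are emitted in any closed time interval of length $D$. For a generic array of $m\ge24C\log(2k)$ sensors, distinct streams have distinct records.
\end{cor}

\begin{proof}
Suppose that streams $X\ne Y$ have the same record. All multiplicities in it are finite. Pick $(t_0,\ve x_0)\in X\triangle Y$, and let $Z_r$ be the set of events $(t,\ve x)\in X\triangle Y$ with $|t-t_0|\le rD$. Then $|Z_0|\ge1$ and $|Z_{2k}|\le8k^2\le(2k)^3$.

At every sensor, every event of $Z_r$ shares its reception time with another event of $X\triangle Y$. By the triangle inequality that event lies in $Z_{r+1}$. For $r<2k$, Corollary~\ref{cValues}(b) applied to $Z_{r+1}$ therefore gives
\[
 m|Z_r|\le6C|Z_{r+1}|\log(2k),\qquad\text{so}\qquad|Z_{r+1}|\ge4|Z_r|.
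\]
Hence $|Z_{2k}|\ge16^k>8k^2$, a contradiction.
\end{proof}

\section{Inexact times and unsynchronized clocks}\label{sRobust}

So far we have applied Corollary~\ref{cValues} only to the functions $f_e$. Applied to their derivatives, it controls the effect of measurement errors, a question deferred in \cite{BK22}. For multisets $X=\{x_1,\dots,x_k\}$ and $Y=\{y_1,\dots,y_k\}$ in a Euclidean space put
\[
 \dist(X,Y):=\min_{\pi\in S_k}\max_l\norm{x_l-y_{\pi(l)}}.
\]
For linear projections, injectivity already implies Lipschitz stability \cite{BHS}. For nonlinear measurements this fails in general, and one has to examine events that approach each other at many different rates.

\begin{theorem}\label{tStable}
Consider a generic array of $m>(6C+3)\log(2k)$ sensors. For every bounded set $\mathcal B\subset\RR\times\RR^n$ there is a constant $L$ such that all multisets $X,Y$ of $k$ events in $\mathcal B$ satisfy
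\[
 \dist(X,Y)\le L\,\max_i\dist\bigl(\T_i(X),\T_i(Y)\bigr).
\]
\end{theorem}

No separation between the events is assumed. The proof is by compactness and gives no value for $L$. It uses an asymptotic version of the crossing bound.

\begin{lemma}\label{lAsymp}
Consider a generic array and a set $Z$ of $N\ge1$ bounded sequences $e=(e^\nu)_{\nu\ge1}$ of events, any two of which differ for all large $\nu$. Let $M_1,\dots,M_m$ be matchings on $Z$ such that
\begin{equation}\label{eAsymp}
 f_{e^\nu}(\ve a_i)-f_{\tilde e^\nu}(\ve a_i)=o\bigl(\norm{e^\nu-\tilde e^\nu}\bigr)\qquad\text{for }\{e,\tilde e\}\in M_i .
\end{equation}
Then $\sum_i|M_i|\le(2C+1)N\log N$.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=1$ being trivial. Fix $e_0\in Z$, and let $\rho_\nu$ be the diameter of $\{e^\nu\mid e\in Z\}$. Passing to a subsequence, we may assume that $e_0^\nu\to(t_*,\ve x_*)$, that $\rho_\nu\to\rho$, and that $(e^\nu-e_0^\nu)/\rho_\nu$ converges for every $e\in Z$. Let $(\theta_l,\xi_l)\in\RR\times\RR^n$, $l=1,\dots,r$, be the distinct limits. They form a set of diameter $1$, so $r\ge2$. They divide $Z$ into clusters $Z_1,\dots,Z_r$, which we number so that their sizes satisfy $N_1\ge\dots\ge N_r$.

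For $e\in Z_l$ and $\ve a\ne\ve x_*$, the quotient $(f_{e^\nu}(\ve a)-f_{e_0^\nu}(\ve a))/\rho_\nu$ converges to
\[
 g_l(\ve a):=\begin{cases}
 \theta_l+\bigl(\norm{\ve x_*+\rho\xi_l-\ve a}-\norm{\ve x_*-\ve a}\bigr)/\rho&\text{if }\rho>0,\\[2pt]
 \theta_l+\langle\xi_l,\ve x_*-\ve a\rangle/\norm{\ve x_*-\ve a}&\text{if }\rho=0.
 \end{cases}
\]
Give $g_l$ any value at $\ve x_*$. These functions are $4$-algebraic. They are distinct, by \eqref{eIndep} if $\rho>0$, and because an affine function is determined by its values on the unit sphere if $\rho=0$. If a pair of $M_i$ joins $Z_l$ to $Z_{l'}$ and $\ve a_i\ne\ve x_*$, then \eqref{eAsymp} gives $g_l(\ve a_i)=g_{l'}(\ve a_i)$.

Let $s_l$ be the number of indices $i$ with $g_l(\ve a_i)\in\{g_1(\ve a_i),\dots,g_{l-1}(\ve a_i)\}$. Charge each pair joining two clusters to its member in the later cluster. At most one sensor equals $\ve x_*$, so the number of such pairs is at most $\sum_{l\ge2}N_l(s_l+1)$. Corollary~\ref{cValues}(a), applied to $g_1,\dots,g_l$, says that $s_1+\dots+s_l\le Cl\log l$. As the $N_l$ are nonincreasing, summation by parts yields
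\[
 \sum_{l\ge2}N_ls_l\le C\sum_{l\ge2}N_l\bigl(l\log l-(l-1)\log(l-1)\bigr)\le2C\sum_{l\ge2}N_l\log l .
\]
Since $l\le N/N_l$, at most $(2C+1)\sum_lN_l\log(N/N_l)$ pairs join different clusters. By induction, at most $(2C+1)\sum_lN_l\log N_l$ pairs lie within clusters. The two bounds add up to the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tStable}]
If there is no such $L$, then there are multisets $X^\nu,Y^\nu$ and numbers $\eta_\nu>0$ with
\[
 \dist(X^\nu,Y^\nu)/\eta_\nu\to\infty\qquad\text{and}\qquad\dist\bigl(\T_i(X^\nu),\T_i(Y^\nu)\bigr)\le\eta_\nu\quad\text{for all }i.
\]
Enumerating the members of $X^\nu$ and $Y^\nu$ gives $2k$ sequences of events. Pass to a subsequence such that for each $i$ the second distance is attained by a permutation independent of $\nu$, and such that $\norm{e^\nu-\tilde e^\nu}/\eta_\nu$ has a limit in $[0,\infty]$ for any two of the sequences. Call $e$ and $\tilde e$ \emph{close} if this limit is finite. This is an equivalence relation. The \emph{charge} of a class is the number of its members from $X^\nu$ minus the number from $Y^\nu$. Some charge is nonzero, since otherwise $\dist(X^\nu,Y^\nu)=O(\eta_\nu)$. Let $Z$ contain one representative of each class with nonzero charge.

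For fixed $i$, the condition $f_{e^\nu}(\ve a_i)-f_{\tilde e^\nu}(\ve a_i)=O(\eta_\nu)$ defines a coarser equivalence relation. The permutation chosen for $i$ shows that each of its classes has total charge zero. So each such class contains either no member of $Z$ or at least two. We obtain a matching $M_i$ on $Z$ with $|M_i|\ge|Z|/3$. It satisfies \eqref{eAsymp}, because distinct members of $Z$ are not close. Lemma~\ref{lAsymp} now gives $m/3\le(2C+1)\log(2k)$, contrary to the hypothesis.
\end{proof}

Finally we drop the assumption that the sensors share a clock, so that each list $\T_i$ is known only up to its own translation. If all events have the same source position, a change of that position can be absorbed into the clock offsets. A common shift of all emission times is also invisible. These turn out to be the only obstructions. The proof uses the familiar device of a triple correlation.

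\begin{theorem}\label{tClocks}
Consider a generic array of $m>6C\log(2k)$ sensors. Let $X$ be a set of at most $k$ events with at least two different source positions. If a set $Y$ of events and numbers $\theta_1,\dots,\theta_m$ satisfy $\T_i(Y)=\T_i(X)+\theta_i$ for all $i$, then all $\theta_i$ are equal to one number $\theta$, and $Y=\{(t+\theta,\ve x)\mid(t,\ve x)\in X\}$.
\end{theorem}

\begin{proof}
Clearly $|Y|=|X|$. To a triple of events $e_l=(t_l,\ve x_l)$, $l=1,2,3$, assign the continuous function
\[
 f_{e_1}+2f_{e_2}-3f_{e_3}.
\]
Taking the product over the signs of the three square roots shows that it is $8$-algebraic. The triples in $X^3$ and in $Y^3$ give two multisets of such functions. They take the same multiset of values at every $\ve a_i$, since $\theta_i$ cancels.

We claim that the two multisets of functions are equal. Otherwise let $\mathcal F$ be the nonempty set of functions that occur with different multiplicities. No member of $\mathcal F$ can be isolated at any sensor. But $|\mathcal F|\le2k^3$ and $m>2C\log(2k^3)$, which contradicts Corollary~\ref{cValues}(b).

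The six nonempty proper subsets of $\{1,2,-3\}$ have distinct nonzero sums. So by \eqref{eIndep}, the function of a triple is constant if $\ve x_1=\ve x_2=\ve x_3$, and otherwise it is nonconstant and determines both $(\ve x_1,\ve x_2,\ve x_3)$ and $t_1+2t_2-3t_3$. For $\ve z\in\RR^n$ and $s\in\RR$ put $\Lambda_{\ve z}(s):=\sum_{(t,\ve z)\in X}\exp(st)$, and define $\Lambda'_{\ve z}$ in the same way for $Y$. Fix two different source positions $\ve x,\ve y$ of $X$. The claim implies
\[
 \Lambda_{\ve x}(s)\Lambda_{\ve y}(2s)\Lambda_{\ve z}(-3s)=\Lambda'_{\ve x}(s)\Lambda'_{\ve y}(2s)\Lambda'_{\ve z}(-3s)\qquad\text{for all $\ve z$ and $s$.}
\]
Taking $\ve z=\ve x$ shows that $\Lambda'_{\ve x}$ and $\Lambda'_{\ve y}$ are positive. Hence there is a function $h$, independent of $\ve z$, with $\Lambda'_{\ve z}=h\Lambda_{\ve z}$ for all $\ve z$. Therefore
\[
 \sum_{\tau\in\T_i(Y)}\exp(s\tau)=\sum_{\ve z}\Lambda'_{\ve z}(s)\exp\bigl(s\norm{\ve a_i-\ve z}\bigr)=h(s)\sum_{\tau\in\T_i(X)}\exp(s\tau).
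\]
By hypothesis this forces $h(s)=\exp(s\theta_i)$ for every $i$. So the $\theta_i$ have a common value $\theta$, and $\Lambda'_{\ve z}(s)=\exp(s\theta)\Lambda_{\ve z}(s)$ for all $\ve z$. The assertion follows from the linear independence of exponentials.
\end{proof}

\begin{rem}
In the model of \cite[Section~3]{BK22}, the echoes in a room are events emitted from the mirror images of a loudspeaker in the walls. There the set of good microphone positions depends on the room. By Theorem~\ref{tClocks} and Remark~\ref{rAlmost}, almost every array of $O(\log k)$ microphones determines the mirror points of all rooms with at least two and at most $k$ mirror points, provided that every microphone hears every echo. Neither the loudspeaker nor the microphones need to be synchronized.
\end{rem}

\end{document}
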